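# Merging, bouncing and composition of degenerate multi-solitons in the Hirota equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collisions of degenerate $N$-solitons in the Hirota equation for arbitrary $N$ and general norming constants. These solutions have been argued to scatter only by an absorb-emit process. We prove that merge-split and bounce-exchange processes also occur, for every $N\ge 2$. Any degenerate collisions with a common spectral parameter can be composed into one exactly degenerate solution, without creating further peaks. Every number of peaks from $\lceil N/2\rceil$ to $2N-1$ is realised. Solutions whose $N$ solitons stay arbitrarily far apart at all times, with no additional peak, exist if and only if the second order dispersion vanishes at the carrier wave number.

## 1. Introduction

The Hirota equation [1]

$$
iq_t+\alpha\left(q_{xx}+2|q|^2q\right)+i\beta\left(q_{xxx}+6|q|^2q_x\right)=0,\qquad (\alpha,\beta)\in\mathbb R^2\setminus\{0\}, \tag{1.1}
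$$

contains the focusing nonlinear Schrödinger equation (NLSE) and the complex modified Korteweg-de Vries equation as special cases. Its solitons are labelled by a spectral parameter $\mu=\delta+i\xi$, with amplitude $\delta>0$ and carrier wave number $\xi$. When $N$ of these parameters coincide one obtains a degenerate $N$-soliton, also called a multiple pole solution [2].

The behaviour of these solutions at large times is well understood. For the NLSE it was found by Olmedilla [3] and Schiebold [4]. For (1.1), Cen and Fring [5] computed the logarithmic displacement for $N=2$, and Zhang and Ling [6] did so for all $N$. The limit of large order was studied for a special NLSE family in [7].

Less is known about the collision itself. Following Lax [8], one classifies collisions by their *peaks*, the local maxima of $x\mapsto|q(x,t)|$. In the terminology of Anco, Ngatat and Willoughby [9] there are three types:

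- *merge-split*, where two peaks fuse into one and separate again;
- *bounce-exchange*, where they remain distinct;
- *absorb-emit*, where additional peaks appear.

From the profile of one particular degenerate two-soliton, Cen and Fring [5] concluded that degenerate solitons admit only the last type, independently of $\alpha$ and $\beta$. They extended this conclusion to all $N$ by appealing to factorised scattering.

Here we consider the full family of degenerate $N$-solitons and find that this conclusion fails for every $N\geq2$. Arbitrary degenerate collisions can be placed side by side within one degenerate solution, and their numbers of peaks add (Theorem 1). Any set of disjoint neighbouring pairs can therefore merge and split simultaneously (Theorem 2). Arbitrarily distant bounces without additional peaks exist precisely when $\alpha=3\beta\xi$ (Theorem 3).

The closest results are those of Koch and Tataru [10]. They describe NLSE multi-solitons as approximate sums of separated multi-solitons and follow the two main bumps of a two-soliton, including the degenerate one. Trains of separated solitons are modelled by the complex Toda chain [11]. Approximations with a small absolute error cannot count peaks, however, since peaks may hide in the gaps and tails where $q$ is tiny. Our main tool is an expansion with a small *relative* error in those regions. Scaling the internal parameters so that Schur polynomials emerge is an idea familiar from rogue wave patterns [12].

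The paper is arranged as follows. In section 2 we construct the solutions and express them by Hankel determinants. In section 3 we derive their asymptotic decomposition into clusters and count the peaks. Section 4 treats the scattering processes, and section 5 contains our conclusions.

## 2. Construction of degenerate multi-soliton solutions

### 2.1 Darboux-Crum transformations with general Jordan states

We use the comoving coordinate and the phase

$$
y=\delta\left[x-t\left(2\alpha\xi+\beta(\delta^2-3\xi^2)\right)\right],\qquad 
\varphi=\xi x+t\left[\alpha(\delta^2-\xi^2)+\beta\xi(\xi^2-3\delta^2)\right],
$$

and abbreviate

$$
A=\delta^2(\alpha-3\beta\xi),\quad B=\beta\delta^3,\quad \kappa=2(iA-B)\neq0,\quad 
E_t(z)=e^{t\left[\kappa z+(iA-3B)z^2-Bz^3\right]}. \tag{2.1}
$$

The norming constants form a power series $\gamma(z)$ with $\gamma(0)\ne0$, which matters only modulo $z^N$. Let $\bar\gamma$ be the series with conjugated coefficients, and put

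$$
f(\lambda)=e^{\lambda y}\gamma(\lambda-1),\qquad f^{\#}(\lambda)=e^{-\lambda y}\bar\gamma(-\lambda-1).
$$

We take from the literature the $N$-fold Darboux transformation of the zero solution, see [6, section 2]. With the spectral variable written as $i\xi+\delta\lambda$, it states the following. For real $y$ there are unique polynomials $U(\lambda)$, monic of degree $N$, and $V(\lambda)$, of degree less than $N$, with

$$
Uf+V=O\left((\lambda-1)^N\right),\qquad U-Vf^{\#}=O\left((\lambda+1)^N\right). \tag{2.2}
$$

If $-Q_N(y;\gamma)$ denotes the coefficient of $\lambda^{N-1}$ in $V$, then

$$
q(x,t)=\delta e^{i\varphi}\,Q_N(y;E_t\gamma) \tag{2.3}
$$

solves (1.1). This is the general degenerate $N$-soliton. By a translation and a phase rotation we may normalise

$$
\gamma(z)=\exp\left(p_1z+\dots+p_{N-1}z^{N-1}\right),\qquad p\in\mathbb C^{N-1}. \tag{2.4}
$$

The solutions in [5] have constant $\gamma$. In the normalisation (2.4) this means that $p_1$ is real and all other $p_j$ vanish.

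### 2.2 Hankel determinant representation

Let $F=f$ near $\lambda=1$ and $F=-1/f^{\#}$ near $\lambda=-1$. Then (2.2) says that $UF+V$ is divisible by $(\lambda^2-1)^N$. Consequently the sum of the residues of $\lambda^jUF/(\lambda^2-1)^N$ at $\pm1$ is zero for $0\le j<N$ and equals $Q_N$ for $j=N$. Thus $U$ is the monic orthogonal polynomial for the weight $F/(\lambda^2-1)^N$, and

$$
Q_N=H_{N+1}/H_N, \tag{2.5}
$$

where $H_m$ is the $m\times m$ Hankel determinant of the moments. The uniqueness in (2.2) gives $H_N\neq0$ for real $y$.

For a symmetric power series $\Phi$ in $k$ variables we define

$$
L_k^N[\gamma](\Phi)=\frac1{k!}\operatorname*{Res}_{z_1=\dots=z_k=0}\ \Phi\prod_{i<j}(z_i-z_j)^2\prod_i\frac{\gamma(z_i)}{z_i^N}.
$$

This functional involves only the terms of $\Phi$ of degree at most $k(N-k)$. It vanishes for $k>N$, and for $k=N$ it is a nonzero multiple of evaluation at the origin.

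In Heine's multiple integral for $H_m$ we place $k$ variables at $\lambda=1+z_i$ and $l$ variables at $\lambda=-1-\zeta_j$. This yields

$$
H_m=\sum_{k+l=m}H_{k,l},\qquad H_{k,l}=e^{(k-l)y}\left(L_k^N[\gamma]\otimes L_l^N[1/\bar\gamma]\right)(\Phi_y), \tag{2.6}
$$

$$
\Phi_y=\prod_{i,j}(2+z_i+\zeta_j)^2\prod_i\frac{e^{yz_i}}{(2+z_i)^N}\prod_j\frac{e^{-y\zeta_j}}{(2+\zeta_j)^N}.
$$

Interchanging the two sets of variables gives, for real $y$,

$$
Q_N(-y;1/\gamma)=\overline{Q_N(y;\gamma)}. \tag{2.7}
$$

In the normalisation (2.4) the first two solutions are $Q_1=\operatorname{sech}y$ and, with $p_1=a+ib$,

$$
Q_2=\frac{2\left[(1+ib)\cosh y-(y+a)\sinh y\right]}{\tau},\qquad |Q_2|^2=\partial_y^2\ln\tau,\qquad \tau=\cosh^2y+(y+a)^2+b^2. \tag{2.8}
$$

The collision profile examined in [5] is the case $a=b=0$.

### 2.3 Auxiliary determinants

For large norming constants the solution is governed by

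$$
\Theta^N_k[\gamma]=L_k^N[\gamma](1)=\det\left(\operatorname{Res}z^{i+j-N}\gamma\right)_{0\le i,j<k}.
$$

For $\gamma$ as in (2.4) we write $\Theta_k(p)$. These are the tau functions of the nilpotent Toda lattice, and the four properties below are known in that context, see e.g. [13, 14].

**Homogeneity.** By the Jacobi-Trudi formula, $(-1)^{k(k-1)/2}\Theta_k$ is the Schur function of a $k\times(N-k)$ rectangle [15]. It is homogeneous of degree $k(N-k)$ when $p_j$ has weight $j$. We have $\Theta_0=1$ and $\Theta_N=\pm1$, and the hook formula gives

$$
|\Theta_k/\Theta_{k-1}|=(k-1)!/(N-k)!\qquad\text{at } p=(1,0,\dots,0). \tag{2.9}
$$

**Duality.** Transposing the rectangle gives

$$
\Theta^N_{N-k}[\gamma]=(-1)^{N(N-1)/2}\,\gamma(0)^N\,\Theta_k^N[1/\gamma]. \tag{2.10}
$$

**Finiteness.** *The map $p\mapsto(\Theta_1,\dots,\Theta_{N-1})$ is onto $\mathbb C^{N-1}$ and has finite fibres.*

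For $p\ne0$ let $h_jz^j$, with $1\le j<N$, be the last nonzero term of $\gamma$ modulo $z^N$. Then $\Theta_{N-j}=\pm h_j^{N-j}\neq0$, so the only common zero is $p=0$. Now prescribe the values of the $\Theta_k$, substitute $p_j=w_j^j$ and homogenise. The resulting $N-1$ equations have a solution in $\mathbb P^{N-1}$ and none at infinity. Their solution set is therefore nonempty and finite.

**Consecutive zeros.** Let $\Theta_k\ne0$. Let $\chi$ be the monic orthogonal polynomial of degree $k$ for $\langle u\rangle=\operatorname{Res}z^{-N}u\gamma$, and put

$$
m_i=\langle z^i\chi^2\rangle. \tag{2.11}
$$

If $m_0=\dots=m_{j-2}=0$, then $\chi$ is orthogonal to all polynomials of degree at most $k+j-2$. The Gram matrix in the basis

$$
1,\ z,\ \dots,\ z^{k-1},\ \chi,\ z\chi,\ \dots,\ z^{j-1}\chi \tag{2.12}
$$

is then block diagonal with an anti-triangular second block, so that $\Theta_{k+j}=\pm\Theta_km_{j-1}^j$. By induction,

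$$
\Theta_{k+1}=\dots=\Theta_{k+n-1}=0\iff m_0=\dots=m_{n-2}=0, \tag{2.13}
$$

and in that case $\Theta_{k+n}=\pm\Theta_km_{n-1}^n$.

## 3. Asymptotic behaviour

### 3.1 The tails

From (2.6) we obtain $H_{1,N}/H_{0,N}=e^yP[\gamma](y)$, with the *tail polynomial*

$$
P[\gamma](y)=\operatorname{Res}_{z=0}\ e^{yz}\gamma(z)\left(\frac{2+z}{z}\right)^N. \tag{3.1}
$$

It has degree $N-1$ and leading coefficient $2^N\gamma(0)/(N-1)!$. Every polynomial of degree $N-1$ arises from exactly one $\gamma$ modulo $z^N$.

Let $\gamma$ be as in (2.4), with $p_j=O(\Lambda^j)$ and $\Lambda\ge2$. Each $e^{(l-k)y}H_{k,l}$ is a polynomial in $y,p,\bar p$, and $e^{Ny}H_{0,N}$ is a nonzero constant. For a sufficiently large constant $K$ it follows that

$$
Q_N(y;\gamma)=e^y\left[P[\gamma](y)+O(e^{y})\right],\qquad \operatorname{Re}y\le-K\ln\Lambda,\quad|\operatorname{Im}y|\le1. \tag{3.2}
$$

By (2.7), the right tail is described in the same way by $P[1/\gamma]$. If $\Lambda\to\infty$ and $p_j/\Lambda^j\to\varpi_j$, then

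$$
\Lambda^{1-N}P[\gamma](\Lambda u)\to2^N\,\Theta_1(u+\varpi_1,\varpi_2,\dots,\varpi_{N-1}). \tag{3.3}
$$

### 3.2 Decomposition into clusters

Consider a sequence of series (2.4) with $\Lambda\to\infty$ and $p_j/\Lambda^j\to\varpi_j$. Fix integers $0=k_0<k_1<\dots<k_r=N$ with $\Theta_{k_\nu}(\varpi)\neq0$, and put

$$
n_\nu=k_\nu-k_{\nu-1},\qquad\sigma_\nu=N-k_{\nu-1}-k_\nu,\qquad y_\nu=-\sigma_\nu\ln(2\Lambda). \tag{3.4}
$$

Thus $y_{\nu+1}-y_\nu=(n_\nu+n_{\nu+1})\ln(2\Lambda)$. Let $m_{\nu,i}$ be the moments (2.11) for the series $e^{y_\nu z}\gamma$ and $k=k_{\nu-1}$. We define local norming constants by

$$
\gamma_\nu(z)=(1+z/2)^{\sigma_\nu}g_\nu(z)\ \bmod z^{n_\nu},\qquad g_\nu(z)=\Lambda^{-\sigma_\nu}\sum_{i=0}^{n_\nu-1}m_{\nu,n_\nu-1-i}\,z^i. \tag{3.5}
$$

We call the sequence *clustered* if each $\gamma_\nu$ converges to some $\gamma^{(\nu)}$ with $\gamma^{(\nu)}(0)\ne0$.

**Proposition.** *For a clustered sequence put $Q=Q_N(\cdot\,;E_t\gamma)$ and $Q^{(\nu)}=Q_{n_\nu}(\cdot\,;E_t\gamma^{(\nu)})$.*

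*(i) Uniformly for real $y$ and bounded $t$,*

$$
Q(y)-\sum_{\nu=1}^rQ^{(\nu)}(y-y_\nu)\to0 .
$$

*(ii) Fix $t$, and suppose that all critical points of every $|Q^{(\nu)}|^2$ are nondegenerate. Suppose also that each root of $P[E_t\gamma]$ and of $P[1/(E_t\gamma)]$ is of one of the following kinds:*

- *(a) it is $O(\ln\Lambda)$;*
- *(b) its distance from $(-\infty,0]$ is at least $N-\frac12$;*
- *(c) it is real, simple and less than $-\sqrt\Lambda$, and its distance from the other roots of the same polynomial tends to infinity.*

*Then eventually all critical points of $|Q|^2$ are nondegenerate. The number of peaks of $Q$ equals the total number of peaks of the $Q^{(\nu)}$ plus the number of roots of kind (c).*

**Proof.** *Step 1: reduction of the auxiliary determinants.* Fix $\nu$, and write

$$
k=k_{\nu-1},\quad l=N-k_\nu,\quad n=n_\nu,\quad \sigma=\sigma_\nu=l-k,\quad \Gamma=e^{y_\nu z}\gamma .
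$$

We claim that for every fixed series $g$ with $g(0)=1$, and for $0\le j\le n$,

$$
\Theta^N_{k+j}[g\Gamma]=\Theta^N_k[\Gamma]\,\Lambda^{\sigma j}\left(\Theta^n_j[gg_\nu]+O(\Lambda^{-1})\right). \tag{3.6}
$$

Let $\langle\cdot\rangle$, $\chi$ and $m_i$ refer to $\Gamma$. Since $y_\nu/\Lambda\to0$ and $\Theta_k(\varpi)\neq0$, rescaling $z$ by $\Lambda$ shows that $\chi$ has bounded coefficients and that

$$
\langle z^i\rangle=O(\Lambda^{N-1-i}),\qquad m_i=O(\Lambda^{\sigma+n-1-i}).
$$

Hence $m_i=O(\Lambda^{\sigma-1})$ for $i\ge n$. For $i<n$ we have $m_i=O(\Lambda^\sigma)$, because the sequence is clustered.

The left side of (3.6) is the Gram determinant of the form $\langle guv\rangle$ in the basis (2.12). We estimate its blocks.

- By the same rescaling, the upper left block has determinant $\Theta^N_k[\Gamma](1+O(\Lambda^{-1}))$. Its inverse has entries $O(\Lambda^{2k-1-N})=O(\Lambda^{-\sigma-n-1})$.
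- An off-diagonal entry has the form $\langle gz^i\chi\rangle$. Truncate $g$ modulo $z^N$ and divide $gz^i$ by $\chi$. The quotient has bounded coefficients and the remainder is orthogonal to $\chi$. The entry is therefore $O(\Lambda^\sigma)$.
- The lower right entries are $\langle gz^{i+i'}\chi^2\rangle=\Lambda^\sigma\left(\operatorname{Res}z^{i+i'-n}gg_\nu+O(\Lambda^{-1})\right)$.

The Schur complement thus differs from the lower right block by $O(\Lambda^{\sigma-n-1})$. This proves (3.6).

Now use (3.6) with $1/g$ and $j=n-j'$, and apply (2.10) on both sides. This gives

$$
\Theta^N_{l+j'}[g/\Gamma]=\pm\,\Theta_k^N[\Gamma]\,g_\nu(0)^n\Lambda^{\sigma(n-j')}\left(\Theta^n_{j'}[g/g_\nu]+O(\Lambda^{-1})\right), \tag{3.7}
$$

with a sign independent of $j'$.

*Step 2: reduction of the solution.* We have $\Theta^N_{k+j}[g\Gamma]=L^N_{k+j}[\Gamma]\left(\prod_ig(z_i)\right)$, and such products span the symmetric polynomials. So (3.6) says that, up to its prefactor and an error $O(\Lambda^{-1})$ on each Taylor coefficient, $L^N_{k+j}[\Gamma]$ acts by setting $k$ variables to zero and applying $L^n_j[g_\nu]$ to the others. Likewise, the conjugate of (3.7) says that $L^N_{l+j'}[1/\bar\Gamma]$ sets $l$ variables to zero and applies $L^n_{j'}[1/\bar g_\nu]$.

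Put $Y=y-y_\nu$. We apply these functionals to $\Phi_Y\prod_iE_t(z_i)/\prod_j\bar E_t(\zeta_j)$. For $Y=O(\ln\Lambda)$, the finitely many relevant Taylor coefficients grow at most like a power of $\ln\Lambda$.

After the variables are set to zero, each remaining $z$ carries the factor $(2+z)^{2l-N}=(2+z)^{\sigma-n}$, and each remaining $\zeta$ carries $(2+\zeta)^{-\sigma-n}$. These factors turn $g_\nu$ into $\gamma_\nu$ and produce the power $2^{\sigma(j-j')}$. Together with $\Lambda^{\sigma(j-j')}$, this power cancels $e^{(j-j')y_\nu}$. Hence, for $0\le j,j'\le n$ and complex $y=O(\ln\Lambda)$,

$$
H_{k+j,\,l+j'}(y)=C_\nu e^{-\sigma Y}\left[H^{(\nu)}_{j,j'}(Y)+O\left(\Lambda^{-1/2}e^{(j-j')Y}\right)\right]. \tag{3.8}
$$

Here $H^{(\nu)}_{j,j'}$ is (2.6) for the order $n$ and the series $E_t\gamma_\nu$. The constant $C_\nu\ne0$ does not depend on $j$, $j'$ or $y$. Every term of $H_N$ and $H_{N+1}$ is covered by (3.8) for some $\nu$.

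Define

$$
T_\nu=H_{k_\nu,N-k_\nu},\qquad G_\nu=\sum_{k_{\nu-1}<i\le k_\nu}H_{i,N+1-i},
$$

so that $H_{N+1}=\sum_\nu G_\nu$. By (3.8), the quantity $|T_\nu/T_{\nu-1}|\,|e^{-2nY}|$ is bounded above and away from zero. As $Y\to\pm\infty$, the terms of $H_N$ between $T_{\nu-1}$ and $T_\nu$ are negligible compared with the larger of the two. Applying (3.1) and (2.7) at order $n$, we also get

$$
\frac{G_\nu}{T_{\nu-1}}\sim c^-_\nu Y^{n-1}e^{Y}\quad(Y\to-\infty),\qquad
\frac{G_\nu}{T_\nu}\sim c^+_\nu Y^{n-1}e^{-Y}\quad(Y\to+\infty), \tag{3.9}
$$

where the $c^\pm_\nu$ converge to nonzero limits.

*Step 3: local limits.* Take any sequence of real points $y$, and set $Y_\nu=y-y_\nu$. After passing to a subsequence, along which $t$ also converges, one of three cases holds. The estimates are valid in a small complex disc about $y$, so they may be differentiated.

*Clusters.* Suppose that some $Y_\nu$ stays bounded. The other clusters then contribute $o(T_\nu)$ to both $H_N$ and $H_{N+1}$. By (3.8), $Q(y_\nu+\cdot)\to Q^{(\nu)}$ locally, with derivatives.

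*Gaps.* Suppose that $|y|\le K\ln\Lambda$, $Y_\nu\to+\infty$ and $Y_{\nu+1}\to-\infty$. Then $H_N\sim T_\nu$. For $\nu'<\nu$ we have

$$
G_{\nu'}=o(T_{\nu-1})=o\left(T_\nu e^{-2n_\nu Y_\nu}\right)=o(G_\nu).
$$

Similarly $G_{\nu'}=o(G_{\nu+1})$ for $\nu'>\nu+1$. Therefore

$$
Q=c_\nu^+Y_\nu^{n_\nu-1}e^{-Y_\nu}(1+o(1))+c^-_{\nu+1}Y_{\nu+1}^{n_{\nu+1}-1}e^{Y_{\nu+1}}(1+o(1)). \tag{3.10}
$$

To the left of the first cluster and to the right of the last one, only one of the two terms is present.

The two leading terms have logarithmic derivatives $-1+o(1)$ and $1+o(1)$. In each inner gap there is thus one point $\hat y_\nu$, far from both clusters, where their moduli agree. At bounded distance from $\hat y_\nu$, a constant multiple of $|Q|^2$ converges along a subsequence to $\cosh2(y-\hat y_\nu)+\cos\phi$ for some phase $\phi$. This function has exactly one critical point, a nondegenerate minimum. At unbounded distance from $\hat y_\nu$ we have $Q'/Q\to\pm1$, so there is no critical point.

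*Tails.* By (2.7) it suffices to treat $y\le-K\ln\Lambda$, where (3.2) holds and $Q\to0$. Together with the first two cases, this proves (i).

For (ii), enlarge $K$ so that the distance of the roots of kind (a) from this region tends to infinity. Near a root $y_*$ of kind (c), a constant multiple of $|Q|^2$ converges to $(y-y_*)^2e^{2(y-y_*)}$. Its critical points are one maximum and one minimum, both nondegenerate. Far from all such roots, $|P|$ is bounded below and

$$
|P'/P|\le\frac{N-1}{N-1/2}+o(1).
$$

Hence $\operatorname{Re}(Q'/Q)>0$ there.

Every sequence of critical points of $|Q|^2$ therefore accumulates, after recentring, at one of the nondegenerate critical points just listed. Near each of these, convergence in $C^2$ gives exactly one critical point, of the same type. This proves (ii). ∎

### 3.3 Time-dependent displacements

Suppose that $\Theta_k(\varpi)\ne0$ for all $k$, and take all $n_\nu=1$. Since $m_0=\Theta_{k+1}/\Theta_k$, the sequence is automatically clustered, with $\gamma^{(k)}=\Theta_k(\varpi)/\Theta_{k-1}(\varpi)$. The profile then consists of $N$ one-solitons centred at

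$$
y=\ln\left|\frac{\Theta_{k-1}(p)}{\Theta_k(p)}\right|-(N+1-2k)\ln2+o(1),\qquad k=1,\dots,N. \tag{3.11}
$$

For a fixed solution, we apply this to the series $E_t\gamma$ with $\Lambda=|t|\to\infty$. Then $\varpi=(\pm\kappa,0,\dots,0)$, and (2.9) gives

$$
y=-(N+1-2k)\ln|2\kappa t|+\ln\frac{(N-k)!}{(k-1)!}+o(1).
$$

These are the displacements found in [5] for $N=2$ and in [4, 6] in general.

Part (ii) of the Proposition adds an exact count. By (3.3), the roots of the two tail polynomials are $\mp\kappa t+o(t)$, and these are of kind (b) when $A\neq0$. Thus *for $\alpha\neq3\beta\xi$, every degenerate $N$-soliton has exactly $N$ peaks for all sufficiently large $|t|$.*

## 4. Scattering behaviour

### 4.1 Composition of scattering processes

We first show that the local norming constants (3.5) can be prescribed freely.

**Theorem 1.** *Let $\gamma^{(1)},\dots,\gamma^{(r)}$, with $r\geq2$ and $\gamma^{(\nu)}(0)=1$, define degenerate solitons of orders $n_1,\dots,n_r$ with the same $\mu$. Put $N=\sum n_\nu$. There are degenerate $N$-solitons $\gamma_\Lambda$ and phases $\theta_\nu$ such that, with $y_\nu$ as in (3.4),*

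$$
Q_N(y;E_t\gamma_\Lambda)-\sum_{\nu=1}^re^{i\theta_\nu}Q_{n_\nu}\left(y-y_\nu;E_t\gamma^{(\nu)}\right)\to0\qquad(\Lambda\to\infty),
$$

*uniformly for real $y$ and bounded $t$. Let $t$ be a time at which the squared moduli of the constituents have only nondegenerate critical points. Then, for large $\Lambda$, the number of peaks at time $t$ is exactly the sum of their numbers of peaks.*

**Proof.** By the finiteness property there is a point $\varpi$ with $|\Theta_{k_\nu}(\varpi)|=1$ for all $\nu$ and $\Theta_k(\varpi)=0$ for all other $k$.

The substitution $\varpi_j\to e^{ij\phi}\varpi_j$ preserves these conditions. It also rotates the roots of the two polynomials $\Theta_1(u\pm\varpi_1,\pm\varpi_2,\dots)$ by the angle $\phi$. We choose $\phi$ so that all their nonzero roots are nonreal.

We look for $\gamma_\Lambda$ in the form (2.4), with $p_j=\Lambda^jw_j$ and $w$ near $\varpi$. Let $M_{\nu,i}(w)$ be the moment (2.11) for the parameters $w$ and $k=k_{\nu-1}$. It is holomorphic near $\varpi$. By homogeneity,

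$$
m_{\nu,i}=\Lambda^{\sigma_\nu+n_\nu-1-i}M_{\nu,i}(w^\nu),\qquad w^\nu=(w_1+y_\nu/\Lambda,\,w_2,\dots,w_{N-1}).
$$

Write $(1+z/2)^{-\sigma_\nu}\gamma^{(\nu)}=\sum_iu_{\nu,i}z^i$, and consider the $N-1$ equations

$$
\begin{aligned}
\Theta_{k_\nu}(w)&=\Theta_{k_\nu}(\varpi),&&0<\nu<r,\\
M_{\nu,n_\nu-1-i}(w^\nu)&=\Lambda^{-i}u_{\nu,i}\,M_{\nu,n_\nu-1}(w^\nu),&&1\le\nu\le r,\quad0<i<n_\nu .
\end{aligned} \tag{4.1}
$$

As $\Lambda\to\infty$, the second group converges uniformly near $\varpi$ to $M_{\nu,0}=\dots=M_{\nu,n_\nu-2}=0$. By (2.13), the limiting system is equivalent to $\Theta_k(w)=\Theta_k(\varpi)$ for all $k$. By finiteness, $\varpi$ is an isolated solution of it.

Isolated zeros of holomorphic maps from $\mathbb C^{N-1}$ to itself persist under small perturbations [16, chapter 5]. So (4.1) has solutions $w\to\varpi$. For these, (3.5) gives

$$
\gamma_\nu=M_{\nu,n_\nu-1}(w^\nu)\,\gamma^{(\nu)}.
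$$

The prefactor tends to a phase $e^{i\theta_\nu}$, since $|M_{\nu,n_\nu-1}(\varpi)|^{n_\nu}=|\Theta_{k_\nu}(\varpi)/\Theta_{k_{\nu-1}}(\varpi)|=1$. The sequence is therefore clustered, and part (i) of the Proposition gives the convergence.

It remains to locate the roots of the tail polynomials. By (2.13) with $k=0$, the limit in (3.3) vanishes at $u=0$ to order exactly $n_1-1$. Its other roots are nonreal. Hence all but $n_1-1$ roots of $P[E_t\gamma_\Lambda]$ are of kind (b).

By (3.6) with $k=0$ and $j=1$, the polynomial $\Lambda^{-\sigma_1}P[E_t\gamma_\Lambda](y_1+Y)$ converges to one of degree exactly $n_1-1$. The remaining roots are thus $y_1+O(1)$, which is of kind (a).

The same argument applies to $P[1/(E_t\gamma_\Lambda)]$ and the last cluster, using (2.10) and then (3.7) with $l=0$, $j'=1$. Part (ii) of the Proposition completes the proof. ∎

### 4.2 Merge-split scattering

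We start with the two-soliton (2.8) for $p_1=i\sqrt3$, and show that it has a single peak at $t=0$. Put $X=2y$ and $u=2\tau=\cosh X+X^2/2+7$. The derivative of $|Q_2|^2$ has the sign of

$$
\begin{aligned}
u^3(\ln u)'''={}&-\left(\tfrac14X^2+5\right)\sinh2X+\tfrac32X\cosh2X+\left(\tfrac14X^4+\tfrac{23}2X^2+26\right)\sinh X\\
&-\left(\tfrac32X^3+24X\right)\cosh X+\tfrac12X^3-\tfrac{51}2X\;=\sum_{n\ \mathrm{odd}}F_n\frac{X^n}{n!}.
\end{aligned}
$$

The coefficients are $F_1=-32$, $F_3=-8$ and

$$
4F_n=n^4-12n^3+75n^2-160n+104-2^{n-2}(n^2-13n+80),\qquad n\ge5 .
$$

Thus $F_5=-4$ and $F_7=-68$. For $n\geq9$ the quartic is smaller than $n(n+2)(n^2-13n+80)$, the difference being $n^3-21n^2+320n-104>0$. Since $n(n+2)\le2^{n-2}$ for these $n$, all $F_n$ are negative. So $|Q_2|^2$ has exactly one critical point, a nondegenerate maximum.

For large $|t|$ the same solution has exactly two peaks, and all its critical points are nondegenerate. For $A\ne0$ this follows from section 3.3. For $A=0$ the roots of the tail polynomials are $-1\mp(i\sqrt3-2Bt)$. They are again of kind (b), because $\sqrt3>3/2$.

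The two peaks therefore merge and split. When $A=0$, the modulus is invariant under $(x,t)\to(-x,-t)$. The single peak then occurs at the centre of the collision, which is the instant used for the classification in [5, 9].

**Theorem 2.** *Let $(\alpha,\beta)\neq0$, $\mu$ and $N\geq2$ be arbitrary.*

*(i) Choose any $j$ disjoint pairs of neighbours among $N$ solitons. There is a degenerate $N$-soliton with exactly $N$ peaks at two times $t=\pm T$ and exactly $N-j$ peaks at $t=0$, when each chosen pair has merged.*

*(ii) Every integer $m$ with $\lceil N/2\rceil\le m\le2N-1$ is the number of peaks of some degenerate $N$-soliton at $t=0$.*

**Proof.** For (i), apply Theorem 1 at the times $0$ and $\pm T$, with $T$ large. The constituents are $j$ copies of the above two-soliton and $N-2j$ one-solitons, in the chosen order. This also gives (ii) for $m\le N$.

For $m=N+j$ with $1\le j\le N-1$, we define $\gamma$, with $\gamma(0)=1$, by prescribing the roots of $P[\gamma]$ as

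$$
-\Lambda+s\sqrt\Lambda\quad(1\le s\le j),\qquad-\Lambda+is\sqrt\Lambda\quad(j<s\le N-1).
$$

Then $\Lambda^{1-N}P[\gamma](\Lambda u)\to2^N(u+1)^{N-1}/(N-1)!$. Comparing coefficients in (3.1) shows that the rescaled parameters converge to $\varpi=(1,0,\dots,0)$. By (2.9), the sequence is clustered into $N$ one-solitons.

The first $j$ roots are of kind (c), and the others are of kind (b). By (3.3), the roots of $P[1/\gamma]$ are $\Lambda+o(\Lambda)$, so they are also of kind (b). The Proposition gives $N+j$ peaks. ∎

### 4.3 Bounce-exchange scattering

We now follow the peaks through the entire collision. We call a degenerate $N$-soliton an *$\varepsilon$-bounce* if, at every real time $t$:

- it has exactly $N$ peaks;
- their heights differ from $\delta$ by less than $\varepsilon\delta$;
- their mutual distances in $y$ exceed $1/\varepsilon$.

**Theorem 3.** *Let $N\ge2$. There are $\varepsilon$-bounces for all $\varepsilon>0$ if and only if $\alpha=3\beta\xi$.*

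*(i) If $\alpha=3\beta\xi$, they are given by $\gamma=\exp(i\eta\ell z+i\ell^2z^2)$, with a suitable fixed $\eta>0$ and $\ell$ large. The peaks lie at (3.11), evaluated for $E_t\gamma$, uniformly in $t\in\mathbb R$ as $\ell\to\infty$. Adjacent peaks are $2\ln(\ell+|Bt|)+O(1)$ apart.*

*(ii) If $\alpha\ne3\beta\xi$, choose the origin of time so that $p_1$ is real. For every $\varepsilon>0$, all solutions with $p$ outside a bounded set have, at some time, a peak of height less than $\varepsilon\delta$.*

**Proof of (i).** Here $A=0$ and $B\neq0$. With $\theta=Bt$, the parameters of $E_t\gamma$ are

$$
p_1=i\eta\ell-2\theta,\qquad p_2=i\ell^2-3\theta,\qquad p_3=-\theta,
$$

where those with index at least $N$ play no role. Let $x_1,\dots,x_{N-1}$ be the zeros of the Hermite polynomial of degree $N-1$. They are real and simple.

We choose $\eta>0$ smaller than every nonzero $|x_s|$. We also require that $\eta$ is not the imaginary part of a root of any of the polynomials $u\mapsto\Theta_k(u,i,0,\dots,0)$. These polynomials are nonzero by (2.9), so only finitely many values are excluded.

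To obtain uniformity in $t$, it suffices to treat an arbitrary sequence $(\ell,\theta)$ with $\ell\to\infty$ and $\theta/\ell\to\vartheta\in[-\infty,\infty]$. Take $\Lambda=\ell+|\theta|$. For finite $\vartheta$, the limit $\varpi$ is a rescaling of $(i\eta-2\vartheta,i,0,\dots,0)$. For infinite $\vartheta$ it is $(\mp2,0,\dots,0)$. In both cases all $\Theta_k(\varpi)\neq0$, so the series $E_t\gamma$ form a sequence clustered into $N$ one-solitons.

To exclude further peaks, put $\rho=\sqrt{3\theta-i\ell^2}$, so that $|\rho|^2\ge\max(\ell^2,3|\theta|)$. We substitute $z=w/\rho$ and $y+p_1=2\rho X$ in (3.1). Up to a constant, the integrand becomes

$$
w^{-N}e^{2Xw-w^2}\cdot e^{-\theta w^3/\rho^3}\left(1+\frac{w}{2\rho}\right)^N .
$$

The first exponential generates the Hermite polynomials. The last two factors equal $1+O(1/\rho)$ coefficientwise. Since the Hermite zeros are simple, the roots of the tail polynomial are

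$$
y=2\theta-i\eta\ell+2\rho x_s+O(1),\qquad s=1,\dots,N-1. \tag{4.2}
$$

If $\vartheta=+\infty$, then $\rho=o(\theta)$, and the real parts of the roots tend to $+\infty$. Otherwise $\theta\le C\ell$ for some constant $C$, and for large $\ell$

$$
(\operatorname{Im}\rho)^2=\tfrac12\left(|\rho|^2-3\theta\right)\ge\tfrac14\ell^2 .
$$

It follows that $|\operatorname{Im}y|\ge(|x_s|-\eta)\ell-O(1)$ when $x_s\ne0$, and $|\operatorname{Im}y|\ge\eta\ell-O(1)$ when $x_s=0$. All roots are therefore of kind (b).

Passing to $1/(E_t\gamma)$ amounts to $\theta\to-\theta$ followed by complex conjugation, so the same holds for the other tail. The Proposition now gives exactly $N$ peaks, with the stated heights and positions.

**Proof of (ii).** Here $\kappa$ is not real, so a time translation makes $p_1$ real. Consider a sequence of solutions with $\Lambda=\max_j|p_j|^{1/j}\to\infty$. We may assume that $p_j/\Lambda^j\to\varpi_j$. Then $\varpi\neq0$ and $\varpi_1$ is real.

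Let $u^\pm_1,\dots,u^\pm_{N-1}$ be the roots of $u\mapsto\Theta_1(u,\pm\varpi_2,\dots,\pm\varpi_{N-1})$. The leading coefficients of these two polynomials give

$$
\sum_su_s^\pm=0,\qquad\sum_s(u^+_s)^2+\sum_s(u_s^-)^2=0. \tag{4.3}
$$

For $t=\Lambda\vartheta$ with $\vartheta$ bounded, (3.3) shows that the roots of $P[(E_t\gamma)^{\pm1}]$ are

$$
\Lambda\left[u_s^\pm\mp(\varpi_1+\kappa\vartheta)+o(1)\right],
$$

uniformly in $\vartheta$. Let $\Pi:\mathbb C\to\mathbb R$ be the real-linear map with $\Pi(1)=1$ and $\Pi(\kappa)=0$. The roots can be labelled continuously in $t$. Each of them therefore crosses the real axis, at a point $\Lambda(d_s^\pm+o(1))$ with

$$
d^\pm_s=\Pi(u_s^\pm)\mp\varpi_1 .
$$

By (4.3), these $2N-2$ numbers sum to zero.

They cannot all vanish. If they did, the first relation in (4.3) would give $\varpi_1=0$, and hence $u^\pm_s\in\mathbb R\kappa$. The second relation would then force all $u_s^\pm=0$, so that $\varpi=0$.

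Hence some $d_s^\pm$ is negative. By (2.7) we may assume that at some time $P[E_t\gamma]$ has a real root $y_*\le-c\Lambda$, with $c>0$.

At this time (3.2) gives $Q(y_*)=O(e^{2y_*})$. On the other hand, $P$ has a fixed leading coefficient, so its maximum modulus on $[y_*-1,y_*]$ is bounded below. Thus $|Q|\geq c'e^{y_*}$ somewhere on that interval, with $c'>0$. Since $Q\to0$ as $y\to-\infty$, there is a peak in $(-\infty,y_*)$. By (3.2), its height is $O(e^{-c\Lambda/2})$. This proves (ii).

**Proof of the equivalence.** Existence for $\alpha=3\beta\xi$ is part (i). Suppose that $\alpha\ne3\beta\xi$ and that there is a sequence of $\varepsilon$-bounces with $\varepsilon\to0$. By (ii), their parameters $p$ are bounded. By (3.2) and (2.7), their moduli at $t=0$ are then strictly monotonic outside a fixed interval. This contradicts the growing distance between their peaks. ∎

The condition $\alpha=3\beta\xi$ has a simple meaning. Linear waves of (1.1) with wave number $\xi$ have frequency $\alpha\xi^2-\beta\xi^3$, whose second derivative is $2(\alpha-3\beta\xi)$. Arbitrarily distant bounces without additional peaks thus occur exactly at the point of zero dispersion. Every Hirota equation with $\beta\ne0$ has one such wave number, and the NLSE has none.

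## 5. Conclusions

We derived a decomposition of degenerate $N$-solitons into degenerate solitons of lower order, accurate enough in the gaps and tails to count every peak. Every choice of constituents occurs in it.

As a consequence, degeneracy does not restrict scattering to the absorb-emit type. For every $N\geq2$, neighbouring pairs can merge and split simultaneously, and all numbers of peaks from $\lceil N/2\rceil$ to $2N-1$ occur. The possible processes also depend on $\alpha$ and $\beta$. At $\alpha=3\beta\xi$ the solitons can bounce while remaining arbitrarily far apart. Away from this value a remnant of the absorb-emit behaviour of [5] survives, since every solution with sufficiently large norming constants emits a faint peak into one of its tails.

Two questions remain open. We have not shown that $\lceil N/2\rceil$ and $2N-1$ are the extreme numbers of peaks, and in particular we do not know whether $N\geq3$ degenerate solitons can merge into a single one. We also do not know whether, for $\alpha\ne3\beta\xi$, an additional peak must appear for the bounded set of parameters left out in Theorem 3(ii).
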